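\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}

\title{EFX Allocations for Few Chores: \\ Beyond Additive Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi, Mahara, and Sakamoto proved that $m$ chores admit an EFX allocation among $n$ agents if $m\le 2n$ and all cost functions are additive. We remove the additivity assumption. Suppose that $q$ agents have arbitrary monotone cost functions and the other $p=n-q$ are additive. We show that an EFX allocation exists, and can be found in polynomial time, if (i) $q\le 2$ and $m\le 2n$, or (ii) $m\le n+p+(1-o(1))\log q/\log\log q$. We also construct instances that match (ii) asymptotically for $p=0$, and up to a factor $O(\log\log q)$ in the last term for every $p$. In particular, under monotone costs EFX is guaranteed up to a threshold of
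\[
n+(1+o(1))\frac{\log n}{\log\log n}
\]
chores. The previously known guarantee was $n+2$.
\end{abstract}

\section{Introduction}
An allocation of indivisible chores is \emph{envy-free up to any item} (EFX) if no agent envies another once an arbitrary chore is deleted from her own bundle. The notion was introduced for goods by Caragiannis et al.~\cite{CKM}. EFX allocations may fail to exist, so it is natural to ask how large the number $m$ of chores can be, relative to the number $n$ of agents, before the guarantee is lost.

\paragraph{EFX for additive chores}
Kobayashi, Mahara, and Sakamoto~\cite{KMS} proved existence for $m\le 2n$. Zhang~\cite{Z} settled $n=3$ and $m\le 8$ with computer assistance. He and Tao~\cite{HT} gave counterexamples for every $n\ge4$, and Qin et al.~\cite{QFL} gave one with four agents and ten chores.

\paragraph{EFX for monotone chores}
Christoforidis and Santorinaios~\cite{CS} proved existence for arbitrary monotone costs when $m\le n+2$. To our knowledge this is the best guarantee without additivity. They also gave a counterexample with three agents and six chores, so the theorem of~\cite{KMS} does not hold for all monotone costs. These results leave the true threshold anywhere between $n+O(1)$ and a linear surplus of chores.

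\subsection{Our Results}
We call an agent \emph{general} if her cost function is only assumed to be monotone. There are $q$ general agents and $p=n-q$ additive agents. The case $q=0$ of our first result is the theorem of~\cite{KMS}.

\begin{result}[Theorem~\ref{thm:two}]\label{res:two}
If $q\le2$ and $m\le 2n$, then an EFX allocation exists and can be found in polynomial time.
\end{result}

By the counterexample in~\cite{CS}, two cannot be replaced by three. Our main result describes what many general agents contribute.

\begin{result}[Theorem~\ref{thm:main}]\label{res:main}
Let $k\ge1$ be an integer. If $q\ge(2^{16}k)^k$ and $m\le n+p+k$, then an EFX allocation exists and can be found in polynomial time.
\end{result}

\begin{result}[Theorems~\ref{thm:perm} and~\ref{thm:mixed}]\label{res:lower}
If $r+3\le n\le r!$, then some instance with $n$ general agents and $n+r+2$ chores has no EFX allocation. For all $p\ge0$ and $q\ge256$, some instance with $n+p+O(\log q)$ chores has no EFX allocation.
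\end{result}

Together, Results~\ref{res:main} and~\ref{res:lower} determine the threshold for monotone costs, including the leading constant of the surplus.

\begin{corollary}\label{cor:threshold}
Let $\mu(n)$ be the largest integer such that every instance with $n$ general agents and at most $\mu(n)$ chores has an EFX allocation. As $n\to\infty$,
\[
\mu(n)=n+(1+o(1))\frac{\log n}{\log\log n}.
\]
\end{corollary}
\begin{proof}
The largest $k$ with $(2^{16}k)^k\le n$ and the smallest $r$ with $r!\ge n$ are both $(1+o(1))\log n/\log\log n$. For large $n$, the two results give $n+k\le\mu(n)\le n+r+1$.
\end{proof}

We have not optimized the constant $2^{16}$, so Result~\ref{res:main} is of asymptotic interest. For $p>0$ we leave a gap between $\log q/\log\log q$ and $\log q$ in the last term. We do not enlarge the range $m\le2n$ for purely additive instances.

\subsection{Related Work}
\paragraph{Few goods}
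For monotone valuations over goods, EFX allocations exist when $m\le n+3$~\cite{M}, and they can fail for every $n\ge3$ when $m\ge n+5$~\cite{AMM}. Thus the guaranteed surplus $m-n$ is bounded for goods, whereas Corollary~\ref{cor:threshold} shows that it is unbounded for chores.

\paragraph{Related techniques}
Our treatment of the additive agents (Lemma~\ref{lem:insert}) is the picking-and-insertion procedure of~\cite{KMS}, run from a different initial allocation. Lemma~\ref{lem:two} is a variant of the $n+2$ theorem of~\cite{CS} in which two prescribed agents take all the surplus. Lemma~\ref{lem:balanced} is the leximin argument of Plaut and Roughgarden~\cite{PR}.

Hummel~\cite{H} proved that additive instances with $n+k$ items have maximin share allocations once $n$ is about $k!$. The idea of looking for many agents with similar preferred partitions appears there. Our search tree resembles the proof of the sunflower lemma~\cite{ER}. Both of our counterexamples use a device of He and Tao~\cite{HT}: a large chore can be combined with another chore only by an agent who finds every other bundle costly.

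\subsection{Organization}
Section~\ref{sec:pre} fixes notation and reduces the problem to the general agents. Sections~\ref{sec:two}, \ref{sec:many}, and~\ref{sec:lower} prove Results~\ref{res:two}, \ref{res:main}, and~\ref{res:lower}, respectively.

\section{Preliminaries}\label{sec:pre}
Let $N$ be the set of agents, $M$ the set of chores, and $Q\subseteq N$ the set of general agents. Each cost function $c_i:2^M\to\mathbb R_{\ge0}$ is monotone, satisfies $c_i(\emptyset)=0$, and is given by a value oracle. For $i\notin Q$ it is additive. We write $[t]=\{1,\dots,t\}$ and abbreviate $\{e\}$ to $e$.

Given a partition of a set of chores into $n$ bundles, agent $i$ \emph{accepts} a bundle $B$ if $c_i(B\setminus e)\le c_i(B')$ for all $e\in B$ and all bundles $B'$. These are the edges of the EFX-graph of~\cite{KMS}. An allocation $(A_i)_{i\in N}$ is \emph{EFX} if every agent $i$ accepts $A_i$. Every agent accepts every singleton. She accepts a pair if and only if neither of its chores costs her more than any other bundle.

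The \emph{excess} of a nonempty bundle $B$ is $|B|-1$. A partition of $n+k$ chores into nonempty bundles has $n$ bundles exactly when its total excess is $k$. It then has at most $k$ non-singleton bundles. We call a partition into $n$ nonempty bundles \emph{$Q$-feasible} if its non-singleton bundles can be given to distinct agents of $Q$ who accept them.

\paragraph{Tie-breaking}
In Sections~\ref{sec:two} and~\ref{sec:many} we assume that each general agent assigns distinct costs to distinct sets. To achieve this, number the chores $1,\dots,m$ and add $\varepsilon\sum_{e\in S}2^e$ to $c_i(S)$ for a sufficiently small $\varepsilon>0$. Every strict comparison is preserved, so a bundle accepted after the change was accepted before. An algorithm can simulate the change by comparing costs lexicographically.

\begin{lemma}\label{lem:insert}
Let $k\ge0$. Suppose that for each $j\in[k]$, every set of $n+j$ chores has a $Q$-feasible partition. If $m\le n+p+k$, then an EFX allocation exists. It can be found in polynomial time if the partitions can.
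\end{lemma}

\begin{algorithm}[htb]
\caption{Case when $n<m\le n+p+k$ and agents $1,\dots,p$ are additive}\label{alg}
\begin{algorithmic}[1]
\State $\ell\gets\min\{p,m-n\}$, $M'\gets M$
\For{$t=\ell,\ell-1,\dots,1$}
\State Remove from $M'$ a chore $e_t$ that is cheapest for agent $t$.
\EndFor
\State Find a $Q$-feasible partition of $M'$.
\State Give its non-singleton bundles to their agents in $Q$, and the singletons to the other agents.
\For{$t=1,\dots,\ell$}
\State Choose $j$ minimizing $c_t(A_j)$, swap $A_t$ and $A_j$, and add $e_t$ to $A_t$.
\EndFor
\State \Return $A$
\end{algorithmic}
\end{algorithm}

\begin{proof}
If $m\le n$, give each agent at most one chore. Otherwise run Algorithm~\ref{alg}. In line 4 we have $n\le|M'|\le n+k$, so the required partition exists; if $|M'|=n$, it consists of singletons.

We claim that before round $t$ of the second loop, $A$ is EFX and agents $t,\dots,\ell$ hold singletons. This is true for $t=1$. In round $t$, let $B$ be the cheapest bundle chosen by agent $t$. No chore of $B$ is cheaper for her than $e_t$. By additivity, deleting any chore from $B\cup e_t$ leaves cost at most $c_t(B)$, so she accepts $B\cup e_t$. If $j\ne t$, then agent $j$ receives a singleton. All other agents keep their bundles, and no bundle has become cheaper. Hence the claim holds after the round.
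\end{proof}

\section{Existence of EFX with at most $2n$ Chores and Two General Agents}\label{sec:two}
\begin{theorem}\label{thm:two}
If $q\le2$ and $m\le2n$, then an EFX allocation exists and can be found in polynomial time.
\end{theorem}

The only case that needs work is a total excess of two.

\begin{lemma}\label{lem:two}
If $Q=\{i,j\}$, then every set of $n+2$ chores has a $Q$-feasible partition.
\end{lemma}
\begin{proof}
Let $Z_i$ and $T_i$ be the sets of the two and the three cheapest chores of $i$, and define $Z_j$ and $T_j$ similarly. An agent accepts a pair of her three cheapest chores whenever every other bundle contains a chore outside those three. Chores not mentioned below are singletons.

\begin{description}
\item[Case 1:] $Z_i\not\subseteq T_j$, or symmetrically $Z_j\not\subseteq T_i$.\\
Give $Z_i$ to $i$, who accepts it. Give $j$ her two cheapest chores outside $Z_i$. They belong to $T_j$, so they cost her less than $Z_i$ and less than every singleton.

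\item[Case 2:] Case 1 does not apply and $T_i\ne T_j$.\\
Then $Z_i=Z_j=T_i\cap T_j$. Write $T_i=\{a,b,e_i\}$ and $T_j=\{a,b,e_j\}$. Agent $i$ accepts $\{a,e_i\}$ and agent $j$ accepts $\{b,e_j\}$.

\item[Case 3:] $T_i=T_j=T$.\\
Let $d$ be the fourth cheapest chore of $i$. If every pair in $T$ costs her at most $c_i(d)$, give her $T$. Otherwise choose a pair $P\subset T$ with $c_i(P)>c_i(d)$. Then $i$ accepts $(T\setminus P)\cup d$ and $j$ accepts $P$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:insert} with $k=q$, noting that $n+p+q=2n$. For $n+1$ chores, one general agent takes her two cheapest chores. For $n+2$ chores, use Lemma~\ref{lem:two}. Both constructions take polynomial time.
\end{proof}

\section{When Many Agents Have General Cost Functions}\label{sec:many}
\begin{theorem}\label{thm:main}
Let $k\ge1$. If $q\ge(2^{16}k)^k$ and $m\le n+p+k$, then an EFX allocation exists and can be found in polynomial time.
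\end{theorem}

Since $(2^{16}k)^k$ increases with $k$, by Lemma~\ref{lem:insert} it suffices to find a $Q$-feasible partition of any given set of $n+k$ chores. We fix such a set and ignore all other chores.

\paragraph{Overview}
Each general agent has a partition in which she accepts every bundle, and its non-singleton bundles use at most $2k$ chores. If $k$ agents have the same such partition, we are done. However, agents may use entirely different chores, so there are too many partitions for a direct pigeonhole argument.

We therefore reveal the used chores one at a time. If the agents keep agreeing, only $2^{O(k)}k^k$ outcomes are possible. Each disagreement produces an agent with a cheap chore that the remaining agents do not use. From $3k$ disagreements we assemble a $Q$-feasible partition of a different kind.

\paragraph{Lists}
\begin{lemma}\label{lem:balanced}
For each $i\in Q$ there are a partition $P_i$ into $n$ nonempty bundles and a number $\theta_i$ such that, for agent $i$, every bundle costs at least $\theta_i$ and every proper subset of a bundle costs less than $\theta_i$.
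\end{lemma}
\begin{proof}
Choose $P_i$ to maximize the cost $\theta_i$ of its cheapest bundle $B_0$. Proper subsets of $B_0$ cost less than $\theta_i$. Suppose that $c_i(B\setminus e)\ge\theta_i$ for another bundle $B$ and some $e\in B$. The inequality is strict because costs are distinct. Moving $e$ to $B_0$ then makes every bundle cost more than $\theta_i$, a contradiction.
\end{proof}

Agent $i$ accepts every bundle of $P_i$. Let $S_i$ be the union of its non-singleton bundles. Then
\begin{equation}\label{eq:support}
S_i=\{e: c_i(e)<\theta_i\}\qquad\text{and}\qquad k+1\le|S_i|\le2k.
\end{equation}

We order each non-singleton bundle as a \emph{list}, from the last position to the first. At each step we delete the chore whose removal leaves the costliest set, and put it in the last free position. Thus each prefix of length $t-1$ is the costliest proper subset of the prefix of length $t$. The first chore of a list is its \emph{head}. Exactly $k$ chores of $S_i$ are not heads.

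Two agents $i,j\in Q$ \emph{agree on} a set $K$ if the following hold:
\begin{itemize}
\item $K\subseteq S_i\cap S_j$;
\item each chore of $K$ has the same position in its list for $i$ as for $j$;
\item two chores of $K$ share a list for $i$ if and only if they do for $j$.
\end{itemize}

\paragraph{Anchors and twins}
By~\eqref{eq:support}, there is an $s$ such that the set $Q_s=\{i\in Q:|S_i|=s\}$ has at least $q/k$ agents. A \emph{node} is a pair $(G,K)$, where $G\subseteq Q_s$ is nonempty and all agents of $G$ agree on $K$. The following notions depend on the node, and assume $|K|<s$.

For $i\in G$, her \emph{anchor} $a_i$ is her cheapest chore outside $K$. By~\eqref{eq:support}, $a_i\in S_i$. Put
\[
C_i=\{e:c_i(e)<c_i(a_i)\}\subseteq K.
\]
Consider a list of $i$ whose head is in $C_i$. The whole list costs at least $\theta_i>c_i(a_i)$. We call its shortest prefix of cost at least $c_i(a_i)$ a \emph{critical prefix} of $i$. A critical prefix has at least two chores. By the construction of the lists,
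\begin{equation}\label{eq:critical}
\text{every proper subset of a critical prefix of $i$ costs her less than $c_i(a_i)$.}
\end{equation}
In particular, critical prefixes are contained in $C_i$. Let $D_i$ be their union.

Agents $i,j\in G$ are \emph{twins} if $C_i=C_j$ and $D_i=D_j$; each agent is her own twin. Since twins agree on $K$, they have the same critical prefixes, although their anchors may differ. As $D_i\subseteq C_i\subseteq K$, there are at most $3^{|K|}\le9^k$ classes of twins.

\paragraph{The search tree}
The root is $(Q_s,\emptyset)$. A node $(G,K)$ is a leaf if $|K|=s$, or $|G|<9^kk$, or the path to it contains $3k$ exclusion steps, as defined below.

At any other node, some class of twins has at least $k$ agents. Choose an agent $h$ of this class as the \emph{helper}. Let $a=a_h$, and let $b$ be her second cheapest chore in $S_h\setminus K$ if there is one. Her \emph{reserved set} is $\{a,b\}$, or $\{a\}$ if $b$ does not exist. Split $G$ as follows, omitting empty parts.
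\begin{enumerate}
\item The agents $i$ with $a\in S_i$ are grouped by agreement on $K\cup a$. Each group $G'$ gives a child $(G',K\cup a)$.
\item The agents $i$ with $a\notin S_i$ and $b\in S_i$ are grouped by agreement on $K\cup b$. Each group $G'$ gives a child $(G',K\cup b)$.
\item The set $G'$ of the remaining agents gives the child $(G',K)$. We call this an \emph{exclusion step}.
\end{enumerate}
The depth is at most $5k$, and the leaves partition $Q_s$. A leaf $(G,K)$ is \emph{successful} if its path contains $3k$ exclusion steps, or if $|K|=s$ and $|G|\ge k$.

\begin{lemma}\label{lem:count}
Some leaf is successful.
\end{lemma}
\begin{proof}
We assign a code with two parts to each $i\in Q_s$. The first part is the word over $\{1,2,3\}$ that records the types of the steps on her path, padded to length $5k$. For the second part, number the chores of $S_i$ by $1,\dots,s$: first those added to $K$ along her path, in that order, and then the others arbitrarily. The second part is her system of lists, written in these numbers.

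A system of lists is determined by its $k$ non-heads and their predecessors. Hence there are at most $3^{5k}\cdot2^s s^k\le(1944k)^k$ codes.

Suppose that two agents with the same code are at the same non-leaf node. They take a step of the same type. If this step adds a chore to $K$, the chore has the same number for both, so they agree on the enlarged set. They therefore move to the same child. By induction they reach the same leaf, so there are at most $(1944k)^k$ leaves.

An unsuccessful leaf has fewer than $9^kk$ agents. If no leaf were successful, then $k^2\le3^k$ would give
\[
q\le k|Q_s|<k^2(17496k)^k\le(52488k)^k<(2^{16}k)^k,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:helpers}
If the path to a leaf $(G,K)$ contains $3k$ exclusion steps, then a $Q$-feasible partition exists.
\end{lemma}
\begin{proof}
For $t\in[3k]$, let $(G_t,K_t)$ be the node at which the $t$-th exclusion step is taken. Let $h_t$ be its helper and $R_t$ her reserved set. We write $a_t$ and $C_t$ for her anchor and her set $C_{h_t}$. Her twins and critical prefixes always refer to this node.

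Fix $z\in G$. Then $C_t\subseteq K_t\subseteq K\subseteq S_z$, and $z$ agrees with $h_t$ on $K_t$. Moreover, $R_t\subseteq S_{h_t}$, while $R_t\cap S_i=\emptyset$ for every agent $i$ who takes the $t$-th exclusion step. Hence the helpers are distinct, and
\begin{equation}\label{eq:disjoint}
K,R_1,\dots,R_{3k}\text{ are pairwise disjoint.}
\end{equation}

Choose $I\subseteq[3k]$ maximizing $|I|-|U|$, where $U=\bigcup_{t\in I}C_t$. Comparing with $[3k]$ and using $|K|\le2k$, we get $|I|\ge|U|+k$. For each $Z\subseteq U$, at least $|Z|$ indices $t\in I$ satisfy $C_t\cap Z\ne\emptyset$, since otherwise deleting these indices would increase $|I|-|U|$. By Hall's theorem, there is an injection $\varphi:U\to I$ with $e\in C_{\varphi(e)}$ for all $e\in U$.

\medskip\noindent\textbf{Case 1: $|U|\ge k$.}
Since $U\subseteq S_z$, the set $U$ contains at least $|U|-k$ heads of lists of $z$. Select exactly $|U|-k$ of them.

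Let $e$ be a selected head. For each $t\in I$ with $e\in C_t$, agreement on $K_t$ shows that $e$ is also a head for $h_t$. It also shows that her critical prefix starting at $e$ is a prefix of the list of $z$ starting at $e$. These critical prefixes are therefore nested. Let $B_e$ be the longest one. The sets $B_e$ are disjoint subsets of $U$, each with at least two chores.

We form a partition from the sets $B_e$, the pairs $\{f,a_{\varphi(f)}\}$ for all remaining $f\in U$, and singletons. Its total excess is $|U|-(|U|-k)=k$.

We claim that if $t\in I$ and $i$ is a twin of $h_t$, then every bundle costs $i$ at least $c_i(a_i)$. This is clear for a bundle with a chore outside $C_t=C_i$. A bundle contained in $C_t$ is not a singleton, because no chore of $U$ is a singleton. By~\eqref{eq:disjoint}, it contains no helper's anchor. So it is some $B_e$ with $e\in C_t$. It then contains a critical prefix of $i$, which proves the claim.

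Give each pair $\{f,a_{\varphi(f)}\}$ to $h_{\varphi(f)}$. She accepts it by the claim, since $f\in C_{\varphi(f)}$. Each $B_e$ is a critical prefix of some $h_t$ with $t\in I$. By the claim and~\eqref{eq:critical}, all her twins accept it. She has at least $k$ twins, and there are at most $k$ non-singleton bundles. Hence we can give the sets $B_e$, one after another, to accepting agents who have not yet received a bundle.

\medskip\noindent\textbf{Case 2: $|U|<k$.}
Give $\{e,a_{\varphi(e)}\}$ to $h_{\varphi(e)}$ for every $e\in U$. Then process $k-|U|$ indices $t\in I\setminus\varphi(U)$ in any order. For each of them, give $h_t$ the pair $\{a_t,g_t\}$, where $g_t$ is her cheapest chore of $(K_t\cup R_t)\setminus a_t$ that is not yet in a pair. All remaining chores are singletons.

We check that $g_t$ exists and is cheaper for $h_t$ than every chore outside $K_t\cup R_t$.
\begin{itemize}
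\item If $|R_t|=2$, her second reserved chore is still available by~\eqref{eq:disjoint}. It is cheaper than every chore outside $K_t\cup R_t$.
\item If $|R_t|=1$, then $K_t\cup R_t=S_{h_t}$ and $|K_t|\ge k$. At most $k-1$ pairs have been formed, each using at most one chore of $K$. So a chore of $K_t$ is available, and~\eqref{eq:support} applies.
\end{itemize}

We obtain $k$ disjoint pairs. Consider a helper $h_t$ who holds one of them. Every singleton lies outside $U\supseteq C_t$, and every other pair contains an anchor outside $K\cup R_t$. Thus every other bundle costs her at least $c_{h_t}(a_t)$. If her second chore is in $C_t$, she accepts her pair. Otherwise it is $g_t$. By the choice of $g_t$ and the preceding check, it is cheaper for her than every singleton and every other helper's anchor. So she accepts her pair in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
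Take a successful leaf $(G,K)$, which exists by Lemma~\ref{lem:count}. If $|K|=s$ and $|G|\ge k$, then all agents $i\in G$ have the same partition $P_i$. They all accept each of its at most $k$ non-singleton bundles, so it is $Q$-feasible. Otherwise Lemma~\ref{lem:helpers} applies. Lemma~\ref{lem:insert} now gives an EFX allocation.

We next bound the running time. By~\eqref{eq:support}, $P_i$ can be found by trying all partitions of the $2k$ cheapest chores of $i$, with the other chores as singletons. There are at most $(2k)^{2k}\le q^2$ of them. The tree has depth at most $5k$ and at most $q$ nodes on each level. The set $I$ can be found by trying all $2^{3k}\le q$ subsets, and $\varphi$ by bipartite matching. Hence all steps take polynomial time.
\end{proof}

\section{Instances without EFX Allocations}\label{sec:lower}
We first show that the factor $k^k$ in Theorem~\ref{thm:main} cannot be avoided.

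\begin{theorem}\label{thm:perm}
If $r+3\le n\le r!$, then there is an instance with $n$ general agents and $n+r+2$ chores that has no EFX allocation.
\end{theorem}

Let $M$ be the disjoint union of $X=\{x_1,\dots,x_{r+2}\}$, a set $Y$ of $r$ chores, and a set $H$ of $n-r\ge3$ chores. Give each agent $i$ an ordering $(y^i_1,\dots,y^i_r)$ of $Y$, with distinct orderings for distinct agents. We call $\{y^i_t,x_t\}$, for $t\in[r]$, a \emph{matched pair} of $i$. Put $L=2r+2$ and
\[
w_i(y^i_t,x_u)=\begin{cases}L+1&\text{if }u=t,\\ \min\{2t+1,\,2u\}&\text{otherwise.}\end{cases}
\]
Define
\[
c_i(S)=\begin{cases}
0&\text{if }S\subseteq X,\\
L&\text{if $S$ is a single chore of $H$},\\
L+1&\text{if }S\cap H\ne\emptyset\text{ and }|S|\ge2,\\
\max\bigl(\{1\}\cup\{w_i(y,x):y\in S\cap Y,\ x\in S\cap X\}\bigr)&\text{otherwise.}
\end{cases}
\]
These functions are monotone. The idea is that two chores of $X$ are left over after each chore of $Y$ has received one. Placing them requires two agents with the same ordering.

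\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Suppose that $A$ is an EFX allocation.

If some bundle, possibly empty, is contained in $X$, then it costs $0$ for everyone. The $n$ chores of $Y\cup H$ must then all be singletons, which requires $n+1$ bundles. Hence each bundle contains exactly one chore of $Y\cup H$. We call it a \emph{$Y$-bundle} or an \emph{$H$-bundle} accordingly.

If some $Y$-bundle is a singleton, it costs $1$ for everyone. Then no $H$-bundle contains a chore of $X$, and no $Y$-bundle contains two. This is impossible since $|X|>r$. So every $Y$-bundle contains a chore of $X$.

Call a bundle \emph{overloaded} if it is a $Y$-bundle with at least two chores of $X$, or an $H$-bundle with at least one. There are one or two overloaded bundles. Since $|H|\ge3$, some $H$-bundle is a singleton and costs $L$. Therefore an overloaded $H$-bundle has exactly one chore of $X$, and
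\begin{equation}\label{eq:nomatch}
\text{an overloaded $Y$-bundle contains no matched pair of its owner.}
\end{equation}

For each agent $i$, let $t_i$ be the least $t\in[r]$ such that $x_t$ and $y^i_t$ lie in different bundles. Put $t_i=r+1$ if there is none. If $t_i\le r$, then
\begin{equation}\label{eq:cheap}
\text{the bundle containing $y^i_{t_i}$ costs agent $i$ at most $2t_i+1<L$.}
\end{equation}
In particular, the owner $i$ of an overloaded $H$-bundle has $t_i=r+1$.

Now let $A_i$ be an overloaded $Y$-bundle, and put $t=t_i$. We claim that $t\le r$ and that $x_t$ lies in another overloaded bundle. Let $y^i_v\in A_i$. By~\eqref{eq:nomatch}, we have $t\le v\le r$, and every $x_u\in A_i$ has $u\ge t$. As $A_i$ has two chores of $X$, it contains some $x_u$ with $u>t$. The set $\{y^i_v,x_u\}$ is a proper subset of $A_i$.

If $v>t$, this set costs $i$ at least $2t+2$, which contradicts EFX by~\eqref{eq:cheap}. Hence $v=t$, the set costs her $2t+1$, and $x_t\notin A_i$. If the bundle containing $x_t$ were not overloaded, it would be $\{y,x_t\}$ for some $y\in Y\setminus y^i_t$. It would cost her at most $2t$, again contradicting EFX. This proves the claim.

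A single overloaded $H$-bundle cannot hold both leftover chores. Together with the claim, this shows that there are exactly two overloaded bundles $A_i$ and $A_j$. Assume $t_i\le t_j$.

If $t_i=r+1$, then $y^i_t=y^j_t$ for all $t$, since both are the unique chore of $Y$ in the bundle of $x_t$. This contradicts the choice of the orderings. So $t_i\le r$. Then $A_i$ is a $Y$-bundle, and the claim gives $x_{t_i}\in A_j$.

If $t_j=t_i$, the claim applied to $j$ also gives $x_{t_i}\in A_i$, which is impossible. If $t_j>t_i$, then $A_j$ contains the matched pair $\{y^j_{t_i},x_{t_i}\}$ of its owner, contrary to~\eqref{eq:nomatch}.
\end{proof}

Finally, we show that the general agents contribute only a logarithmic term, however many additive agents are present.

\begin{theorem}\label{thm:mixed}
Let $p\ge0$, $q\ge256$, and $d=\lceil3\log_2q\rceil$. There is an instance with $p$ additive agents, $q$ general agents, and $m=n+p+2d+1$ chores that has no EFX allocation.
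\end{theorem}
\begin{proof}
Note that $q\ge6d+2$. Identify $M$ with $[m]$. Let $R=[4d]$, let $T$ consist of $p$ further chores, and let $H$ contain the rest. Each additive agent has cost $1$ for a chore of $T$, cost $p+1$ for a chore of $H$, and cost $p+2$ for a chore of $R$.

Each general agent colors the chores of $R$ independently and uniformly with $0$ or $1$, and gives color $0$ to all other chores. A nonempty set costs her $m+1$ if it contains two chores of the same color. Otherwise its cost is its largest element. This is monotone.

We fix the colorings so that
\begin{equation}\label{eq:random}
\text{no $d$ disjoint pairs, each meeting $R$, are all monochromatic for $d$ general agents.}
\end{equation}
To see that this is possible, note that whether a pair is monochromatic depends only on its intersection with $R$. There are $2d(4d+1)<q^2$ possible intersections. For fixed intersections and agents, the forbidden event has probability $2^{-d^2}$. The union bound is therefore less than $q^{3d}2^{-d^2}\le1$.

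Suppose that an EFX allocation exists. All chores have positive cost and $m>n$, so no bundle is empty. The total excess is $p+2d+1$. Hence there are at least $q-2d-1>|R|$ singletons, and one of them lies outside $R$.

This singleton costs the additive agents at most $p+1$, so their non-singleton bundles avoid $R$. We claim that these bundles have total excess at most $p$. If some bundle is contained in $T$, it costs the additive agents at most $p$. Their non-singleton bundles are then contained in $T$, and the claim follows. Otherwise each of these bundles contains a chore of $H$. It is then a pair, since a chore of $H$ together with another chore costs more than $p+1$. The claim follows again.

A general agent cannot hold three or more chores, because a proper subset would cost her $m+1$ while a singleton costs at most $m$. Thus the general agents hold at least $2d+1$ pairs. If some chore of $R$ were a singleton, all these pairs would lie in $R$, which has only $4d$ chores. So every chore of $R$ lies in a pair held by a general agent, and at least $2d$ such pairs meet $R$.

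Sort the pairs meeting $R$ by their larger elements. By EFX, the owner of any of them must find every earlier one monochromatic. The first $d$ pairs and the owners of the next $d$ contradict~\eqref{eq:random}.
\end{proof}

\end{document}
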